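\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,bm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Four}{\mathscr{F}}
\newcommand{\Con}{\mathscr{C}}
\newcommand{\Z}{\bm{Z}}
\newcommand{\M}{\bm{M}}
\newcommand{\T}{\bm{T}}
\newcommand{\const}{\underline{e}}
\newcommand{\hook}{\hookrightarrow}
\newcommand{\iso}{\xrightarrow{\ \simeq\ }}
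\newcommand{\wt}{\widetilde}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}

\title{Microlocalization and the DT sheaf: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Z$ be a quasi-smooth derived scheme embedded in a smooth complex
scheme $X$. Schefers proved that the DT sheaf of $\T^*[-1]\Z$ is the
microlocalization along $\Z$ of the constant sheaf on $X$, up to a shift.
We give a short proof of this theorem, and of the theorem of Kinjo and
Schefers that expresses microlocalization locally as vanishing cycles.
The local statement comes down to the fact that a cone and its truncation
agree near the vertex. The gluing comes from the degree one part of the
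coordinate ring of the deformation to the normal bundle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A quasi-smooth derived scheme $\Z$ inside a smooth complex scheme $X$ gives
rise to two sheaves of quite different origin. One is the DT sheaf
$\varphi_{\T^*[-1]\Z}$ of \cite{BBDJS15}, which is glued from vanishing
cycles on critical charts. The other is obtained by specializing the
constant sheaf on $X$ to the normal bundle of $\Z$ and taking the
Fourier--Sato transform. Schefers \cite{S22} showed that the two agree, and
used this to describe Nadler's microlocal homology intrinsically.

The purpose of this paper is to give a short proof of his theorem. Where
$\Z$ is the derived zero locus of a map $f$ to a vector space, the
deformation to the normal bundle is given by the equation
\[ f(x)=tv. \]
We use this equation twice. Solving it for $v$, with $t$ real and positive,
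gives the local comparison. Reading it as a relation in a graded ring gives
the gluing.

\subsection{Main results}
Write $\mu_{\Z/X}$ for microlocalization along $\Z$. It produces sheaves on
the conormal bundle $N^\vee$, and its definition is recalled in
Section~\ref{sec:sp}.

\subsubsection{First main theorem}
Let $f\colon X\to V$ be a map from a scheme to a vector space, with derived
zero locus $\Z(f)$. Let $\pi\colon X\times V^\vee\to X$ be the projection,
and put $\wt f(x,\lambda)=\langle\lambda,f(x)\rangle$.

\begin{thm}[= Theorem~\ref{thm:local}; Kinjo, Schefers]\label{intro:local}
For constructible $\F$ on $X$ one has
$\varphi_{\wt f}(\pi^*\F)\simeq\mu_{\Z(f)/X}(\F)$, naturally in $\F$.
\end{thm}

For the proof, we spread $\F$ along the rays $\{f(x)/t : t>0\}$ to obtain
a conic sheaf on $X\times V$. Its restriction over the zero locus is the
specialization of $\F$. Its Fourier--Sato transform is, for formal reasons,
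$\Gamma_{\{\Real\wt f\geq0\}}\pi^*\F$, which restricts to the vanishing
cycles.

\begin{rem}
Schefers \cite[\S4]{S22} treats monodromic sheaves first, and then shows
that specialization leaves the vanishing cycles unchanged. He assembles the
comparison map by Kan extension from sections over convex cones, and proves
it invertible by an estimate on normal cones. This relies on a graph
embedding and on several properties of specialization established
beforehand. None of these steps is needed here.

The closest earlier argument is Kinjo's \cite[\S4.1]{K21}. He rewrites the
vanishing cycles so that their Fourier--Sato transform can be computed, and
identifies the result with Verdier's specialization to the classical normal
cone. The plan of passing through such a computable transform is his. Our
local proof, including its direct image along multiples of $f$, should be
regarded as a streamlined real version of that plan. We start from the
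specialization instead. The half-space in the Fourier kernel is then exactly
the half-space that defines vanishing cycles, so we need no rewriting, no
Fourier inversion, and no comparison with the classical normal cone.
\end{rem}

\subsubsection{Second main theorem}
The global statement is the main result of \cite{S22}.

\begin{thm}[= Theorem~\ref{thm:global}; Schefers]\label{intro:global}
Let $\Z$ be a quasi-smooth derived scheme, embedded as a closed subscheme of
virtual codimension $n$ in a smooth scheme $X$ of dimension $m$. Then
\[ \varphi_{\T^*[-1]\Z}\simeq\mu_{\Z/X}(\const_X[m])[n] \]
as perverse sheaves on $T^*[-1]\Z\subset N^\vee$.
\end{thm}

Two local systems of equations $f,f'$ for $\Z$ give two systems of
coordinates $v,v'$ on the same deformation space. For degree reasons $v'=Av$
for a matrix $A$ of functions on $X$, and hence $f'=Af$. This one matrix
compares the specializations, the critical charts and the orientations.

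\begin{rem}
In \cite[\S5.2]{S22}, local equations are compared by building standard form
algebras and strictifying maps between them in the model category of cdgas,
following \cite[Theorem 4.2]{BBJ19} and \cite[Proposition 2.3]{K22}.
Lemma~\ref{lem:matrix} replaces this with a few lines of ordinary
commutative algebra.

Later work has moved towards greater generality. Khan and Kinjo \cite{KK}
extend microlocalization to derived Artin stacks, by means of a derived
Fourier--Sato transform, and recover from it the cohomological DT theory of
local surfaces; see the account in the introduction of \cite{HKR25}.
Khan, Kinjo, Park and Safronov \cite{KKPS25} prove the related dimensional
reduction theorem for perverse pullbacks. We neither use nor reprove these
extensions.
\end{rem}

\subsection{Structure of the paper}
Section~\ref{sec:notation} fixes notation. Section~\ref{sec:sp} recalls
specialization and computes it as a direct image.
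Sections~\ref{sec:local} and~\ref{sec:global} prove the two main theorems.
Section~\ref{sec:homology} deduces the statement about microlocal homology.
Appendix~\ref{sec:sheaves} states the textbook facts (A1)--(A5) from sheaf
theory that we use.

\section{Notation and conventions}\label{sec:notation}

Schemes are locally of finite type over $\C$. A boldface letter denotes a
derived scheme, and the same letter in plain type denotes its classical
truncation. Sheaves are taken in the analytic topology. Their coefficient
ring $e$ is any commutative ring that is well-behaved in the sense of
\cite{BBDJS15}, so that perverse sheaves and the DT sheaf are defined.

We write $\Shv(X)$ for the bounded derived category of analytically
constructible sheaves. Auxiliary sheaves are only assumed bounded below. All
functors are derived, $\GG|_S$ is the $*$-restriction, and $\Gamma_S\GG$ is
the sheaf of sections supported in a closed set $S$. A sheaf on a closed
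subset is identified with its extension by zero. Vanishing cycles are
normalized by the triangle $\varphi_g\GG\to\GG|_{g^{-1}(0)}\to\psi_g\GG$, so
that $\varphi_g$ preserves perversity. Finally, $\R^+=(0,\infty)$ and
$V=\C^n$, with coordinates $v_i$ on $V$ and dual coordinates $\lambda_i$ on
$V^\vee$.

\section{Specialization and microlocalization}\label{sec:sp}

\subsection{Deformation to the normal bundle}
Let $\Z\hook X$ be a quasi-smooth closed immersion into a scheme. Any closed
immersion of a quasi-smooth $\Z$ into a smooth $X$ is of this kind, by the
triangle of cotangent complexes. A \emph{presentation} over an open set
$U\subset X$ is a map $f\colon U\to V$ together with an equivalence
$\Z|_U\simeq\Z(f)$ over $U$. Presentations exist Zariski locally
\cite[Proposition 2.3.8]{KR19}.

Let $D$ be the classical truncation of the deformation to the normal bundle
of \cite[Theorem 4.1.13]{KR19}; see also \cite{HKR25}. It comes with maps
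$p\colon D\to X$ and $t\colon D\to\Aone$, and with a $\Gm$-action over $X$
induced by scaling $\Aone$. The fiber $t^{-1}(0)$ is the normal bundle
$N\to Z$, and its complement is $X\times\Gm$. The construction commutes with
derived base change. For $\{0\}\subset V$ it gives $V\times\Aone$ with
$p(v,t)=tv$. A presentation therefore gives an isomorphism
\begin{equation}\label{eq:D}
 D|_U\simeq\{(x,v,t)\in U\times V\times\Aone : f(x)=tv\}.
\end{equation}
In the grading defined by the action, $\OO_U$ has degree $0$, each $v_i$ has
degree $1$, and $t$ has degree $-1$. At $t=0$, \eqref{eq:D} is the
trivialization $N|_U\simeq Z(f)\times V$ determined by the presentation.

\begin{defn}[{\cite[\S3]{S22}}]
The \emph{specialization} and \emph{microlocalization} of $\F\in\Shv(X)$ are
\[ \Sp_{\Z/X}\F=\psi_t(p^*\F),\qquad \mu_{\Z/X}\F=\Four(\Sp_{\Z/X}\F), \]
where $\Four$ is the Fourier--Sato transform from $N$ to $N^\vee$.
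\end{defn}

In \cite{S22}, $p^*\F$ is first restricted to $t\neq0$ and extended by zero,
which does not affect $\psi_t$.

\subsection{Specialization as a direct image}\label{ssec:con}
Suppose now that $\Z=\Z(f)$ for a map $f\colon X\to V$. Consider
\[ X\xleftarrow{\ q\ }X\times\R^+\xrightarrow{\ a\ }X\times V,
 \qquad q(x,t)=x,\qquad a(x,t)=(x,f(x)/t), \]
and put
\[ \Con\F=a_*q^*\F. \]
The map $a$ is $\R^+$-equivariant for the action $r\cdot(x,t)=(x,t/r)$ and
the scaling of $V$. Hence $\Con\F$ is conic by (A3).

\begin{prop}\label{prop:sp}
There is a natural isomorphism $(\Con\F)|_{Z\times V}\iso\Sp_{\Z/X}\F$.
\end{prop}

\begin{proof}
The map $j(x,t)=(x,f(x)/t,t)$ identifies $X\times\R^+$ with
$t^{-1}(\R^+)\subset D$, so $\Sp_{\Z/X}\F\simeq(j_*q^*\F)|_N$ by (A4). Let
$\rho\colon D\to X\times V$ forget $t$. Since $a=\rho j$, the counit
$\rho^*\rho_*\to\id$, restricted to $N$, gives a map
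$(\Con\F)|_{Z\times V}\to\Sp_{\Z/X}\F$. We check that it is invertible on
the stalk at $(z,v)\in Z\times V$.

Let $U\subset X$ be an analytic open neighborhood of $z$. Let $B\subset V$
be an open ball centered at $v$ with $0\notin\partial B$. For
$0<\epsilon\leq\infty$ put
\[ \Omega_\epsilon=\{(x,t)\in U\times(0,\epsilon) : f(x)/t\in B\},
 \qquad B_\epsilon=\bigcup_{0<t<\epsilon}tB. \]
The map on stalks is the filtered colimit, as $U$, $B$ and $\epsilon$
shrink, of the restriction maps
\[ H^k(\Omega_\infty;q^*\F)\to H^k(\Omega_\epsilon;q^*\F). \]
Because $B$ is convex, the fibers of $q$ on $\Omega_\epsilon$ are intervals.
By (A1), this map is therefore the restriction
\begin{equation}\label{eq:res}
 H^k\bigl(U\cap f^{-1}(B_\infty);\F\bigr)\to
 H^k\bigl(U\cap f^{-1}(B_\epsilon);\F\bigr).
\end{equation}

The sets $B_\epsilon$ and $B_\infty$ coincide near $0$. Indeed, if $0\in B$,
both are neighborhoods of $0$. Otherwise $B$ lies at a distance $\delta>0$
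from $0$, and a point of $tB$ of norm less than $\epsilon\delta$ must have
$t<\epsilon$. Now fix $B$ and $\epsilon$. Since $f(z)=0$, the two open sets
in \eqref{eq:res} are equal for all sufficiently small $U$. So
\eqref{eq:res} is invertible in the colimit over $U$, and hence in the full
colimit.
\end{proof}

\begin{rem}
The family $f/t$ is MacPherson's graph construction
\cite[Remark 5.1.1]{F98}. The sheaf $\Con\F$ is a conification, of the kind
studied in \cite{DA14}, of the direct image of $\F$ along the graph of $f$.
The use of open sets with interval fibers is borrowed from the proof of
\cite[Theorem 4.2.3]{KS90}.
\end{rem}

\section{The local equivalence}\label{sec:local}

\subsection{Statement}
We keep the notation of \S\ref{ssec:con}. The scheme $X$ need not be smooth.

\begin{thm}\label{thm:local}
For $\F\in\Shv(X)$, the sheaf $\varphi_{\wt f}(\pi^*\F)$ is supported on
$Z\times V^\vee=N^\vee$, and there is an isomorphism, natural in $\F$,
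\[ \theta_f\colon\varphi_{\wt f}(\pi^*\F)\iso\mu_{\Z(f)/X}(\F). \]
\end{thm}

\subsection{Proof of the equivalence}
Let $H=\{\Real\wt f\geq0\}\subset X\times V^\vee$.

\begin{lem}\label{lem:four}
There is a natural isomorphism $\Four(\Con\F)\simeq\Gamma_H\pi^*\F$ on
$X\times V^\vee$.
\end{lem}

\begin{proof}
Recall that $\Four=p_{2*}\Gamma_Pp_1^*$. Here $p_1$ and $p_2$ project
$X\times V\times V^\vee$ to $X\times V$ and $X\times V^\vee$, and
$P=\{\Real\langle\lambda,v\rangle\geq0\}$. Put
$\bar a=a\times\id_{V^\vee}$ and $\bar q=q\times\id_{V^\vee}$, so that
$p_2\bar a=\bar q$. Dividing by $t>0$ does not change the sign of
$\Real\langle\lambda,f(x)\rangle$, so $\bar a^{-1}(P)=\bar q^{-1}(H)$. By
(A2), used three times, and then (A1),
\[
 p_{2*}\Gamma_P\,p_1^*a_*q^*\F
 \simeq p_{2*}\Gamma_P\,\bar a_*\bar q^*\pi^*\F
 \simeq \bar q_*\Gamma_{\bar q^{-1}(H)}\,\bar q^*\pi^*\F
 \simeq \bar q_*\bar q^*\,\Gamma_H\pi^*\F
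 \simeq \Gamma_H\pi^*\F. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Where $f_i(x)\neq0$, we may replace the fiber coordinate $\lambda_i$ by
$\wt f$. The space then becomes a product $Y\times\C$, with $\wt f$ the
second projection and $\pi^*\F$ pulled back from $Y$. The vanishing cycles
are zero there, which proves the claim about supports. On $Z\times V^\vee$
we have
\[
 \varphi_{\wt f}(\pi^*\F)
 \simeq(\Gamma_H\pi^*\F)|_{Z\times V^\vee}
 \simeq\Four(\Con\F)|_{Z\times V^\vee}
 \simeq\Four\bigl((\Con\F)|_{Z\times V}\bigr)
 \simeq\Four(\Sp_{\Z/X}\F),
\]
by (A4), Lemma~\ref{lem:four}, (A3) and Proposition~\ref{prop:sp}, in that
order.
\end{proof}

\subsection{Change of equations}
For the gluing we record how $\theta_f$ depends on $f$.

\begin{lem}\label{lem:natural}
The isomorphism $\theta_f$ commutes with restriction to open subsets of $X$.
If $f'=Af$ for a map $A\colon X\to\GL(V)$, then $\theta_f$ is carried to
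$\theta_{f'}$ by the isomorphisms
\[ \Phi(x,\lambda)=(x,\lambda\circ A(x)^{-1}),\qquad
   \Psi(x,v,t)=(x,A(x)v,t) \]
of $X\times V^\vee$ and of the deformation spaces \eqref{eq:D}.
\end{lem}

\begin{proof}
Act by $A$ on each factor $V$, by its inverse transpose on each factor
$V^\vee$, and trivially on $x$ and $t$. This carries the maps
$a,j,\rho,q,\pi,p,p_1,p_2,t,\wt f$ and the sets $P,H$ attached to $f$ to
those attached to $f'$. The isomorphism $\theta_f$ is composed of the
adjunction and base change maps of these data and the maps in (A4). All of
these are compatible with isomorphisms of the data and with open
restriction.
\end{proof}

\section{The global equivalence}\label{sec:global}

Let $\Z$ be a quasi-smooth closed subscheme of a smooth scheme $X$. Treating
the connected components of $Z$ separately, we assume that $m=\dim X$ and
the rank $n$ of $N$ are constant. Put $\M=\T^*[-1]\Z$, with projection
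$\tau\colon\M\to\Z$. The triangle
\begin{equation}\label{eq:triangle}
 \LL_X|_{\Z}\to\LL_{\Z}\to\LL_{\Z/X},\qquad \LL_{\Z/X}|_Z=N^\vee[1],
\end{equation}
gives the closed embedding $M\subset N^\vee$.

\begin{thm}\label{thm:global}
The sheaf $\mu_{\Z/X}(\const_X[m])[n]$ is perverse, is supported on $M$, and
is isomorphic to the DT sheaf $\varphi_{\M}$ for the canonical orientation
of $\M$.
\end{thm}

\subsection{The DT sheaf}
We recall the data that define $\varphi_{\M}$; see \cite[\S2]{K22}. The
symplectic form on $\M$ makes $M$ a d-critical locus
\cite[Theorem 6.6]{BBJ19}. Suppose that an open part $\bm{R}\subset\M$ is
identified symplectically with the derived critical locus of a function $g$
on a smooth scheme $W$, with $g=0$ on $R^{\red}$. This gives a critical
chart $(R,W,g,i)$, where $i\colon R\hook W$. The chart comes with an
isomorphism
\[ \iota\colon\det\LL_{\M}|_{R^{\red}}\iso
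   i^*K_W^{\otimes2}|_{R^{\red}}. \]
It is obtained by taking the determinant of the Hessian complex
$\LL_{\M}|_R=[T_W\to\Omega_W]|_R$ and multiplying by a normalizing constant
that depends only on $\dim W$ \cite[\S2.2]{K22}.

The canonical orientation \cite[Example 2.15]{K22} consists of the line
bundle $L=\tau^*\det\LL_{\Z}|_{M^{\red}}$ and the isomorphism
$o\colon L^{\otimes2}\to\det\LL_{\M}|_{M^{\red}}$ given by the triangle
\begin{equation}\label{eq:orientation}
 \tau^*\LL_{\Z}\to\LL_{\M}\to\LL_{\M/\Z}=\tau^*\LL_{\Z}^\vee[1].
\end{equation}
By a \emph{root} on a critical chart we mean an isomorphism
$\alpha\colon L|_{R^{\red}}\to i^*K_W|_{R^{\red}}$ with
$\alpha^{\otimes2}=\iota\circ o$. We need only the following part of the
defining properties of $\varphi_{\M}$.

\begin{thm}[{\cite[Theorem 6.9]{BBDJS15}}]\label{thm:DT}
\leavevmode
\begin{enumerate}[(i)]
\item A critical chart with a root determines an isomorphism
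\[ \omega\colon\varphi_{\M}|_R\iso i^*\varphi_g(\const_W[\dim W]). \]
\item Let $(R,W,g,i)$ and $(R,W',g',i')$ be critical charts with roots
$\alpha$ and $\alpha'$. Let $\Phi\colon W\to W'$ be an isomorphism with
$g'\Phi=g$, $\Phi i=i'$ and $\Phi^*\alpha'=\alpha$. Then
$\omega=\Phi^\sharp\circ\omega'$, where $\Phi^\sharp$ is the isomorphism of
vanishing cycles given by pullback along $\Phi$.
\end{enumerate}
\end{thm}

In the language of \cite{BBDJS15}, a root is a section of the
$\mathbb{Z}/2\mathbb{Z}$-bundle $Q_{R,W,g,i}$. Part (ii) is their
compatibility for an embedding of charts of codimension zero, in which case
no quadratic form is added and the stabilization isomorphism is just
pullback.

\subsection{Comparing presentations}

\begin{lem}\label{lem:matrix}
Let $f$ and $f'$ be presentations near $z\in Z$, and let $v$ and $v'$ be the
coordinates they define on $D$ by \eqref{eq:D}. On some Zariski neighborhood
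$U$ of $z$ there is a map $A\colon U\to\GL(V)$ such that $v'=Av$ on $D|_U$
and $f'=Af$ on $U$.
\end{lem}

\begin{proof}
Take $U$ affine. Each $v'_i$ has degree $1$ in the graded ring
\[ \OO(D|_U)=\OO(U)[t,v_1,\dots,v_n]/(tv_1-f_1,\dots,tv_n-f_n). \]
A monomial of degree $1$ has the form
$t^kv_{i_0}v_{i_1}\cdots v_{i_k}=f_{i_1}\cdots f_{i_k}v_{i_0}$. Hence
$v'=Av$ for a matrix $A$ over $\OO(U)$. Setting $t=1$ gives $f'=Af$. Setting
$t=0$ shows that $A|_Z$ is the transition matrix between two trivializations
of $N$, so $A$ is invertible near $z$.
\end{proof}

\subsection{Critical charts and roots}
Let $f$ be a presentation over an affine open set $U$ with \'etale
coordinates $x_1,\dots,x_m$, and put $W=U\times V^\vee$. Both $\M|_U$ and
the derived critical locus of $\wt f$ are the spectrum of the Koszul algebra
\[
 \OO(W)[\eta_1,\dots,\eta_n,\xi_1,\dots,\xi_m],\qquad
 \eta_i\mapsto f_i=\partial\wt f/\partial\lambda_i,\qquad
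 \xi_k\mapsto\partial\wt f/\partial x_k,
\]
with $\eta_i,\xi_k$ in degree $-1$, and the two symplectic forms agree
\cite[Lemma 2.7]{K22}. The projection $\tau$ corresponds to the subalgebra
$\OO(U)[\eta_1,\dots,\eta_n]$. We obtain a critical chart
$(M|_U,W,\wt f,i_f)$, in which $i_f$ is the inclusion\footnote{The opposite
sign convention for $M\subset N^\vee$ would replace $\wt f$ by $-\wt f$ in
every chart. This is harmless, since rotation through a half turn gives a
natural isomorphism $\varphi_{-g}\simeq\varphi_g$.}
\[ M|_U\subset N^\vee|_U\simeq Z(f)\times V^\vee\subset W. \]

Roots must be chosen consistently, as otherwise the local isomorphisms would
agree only up to sign. The triangle \eqref{eq:triangle} identifies $L$ with
$\tau^*(K_X\otimes\det N)$, independently of any presentation. The fiber
coordinates $\lambda_i$ on $N^\vee|_U$ form a frame of $N|_U$. We define
$\beta_f\colon L\to i_f^*K_W$ over $M^{\red}|_U$ by
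\[
 \beta_f(\sigma\otimes\lambda_1\wedge\dots\wedge\lambda_n)
 =\sigma\wedge d\lambda_1\wedge\dots\wedge d\lambda_n,\qquad\sigma\in K_U.
\]

\begin{lem}\label{lem:root}
There is a constant $c\in\C^\times$, depending only on $m$ and $n$, such
that $c\beta_f$ is a root for every such presentation $f$.
\end{lem}

\begin{proof}
This is the computation behind \cite[Lemma 2.19]{K22}. The complex
$\LL_{\M}$ has the basis $dx,d\lambda,d\eta,d\xi$, which defines a generator
$\gamma$ of its determinant. In the Hessian complex, $d\xi_k$ and $d\eta_i$
correspond to $\partial/\partial x_k$ and $\partial/\partial\lambda_i$. So
$\iota(\gamma)=c_1\beta_f(\ell)^{\otimes2}$, where
$\ell=dx_1\wedge\dots\wedge dx_m\otimes\lambda_1\wedge\dots\wedge\lambda_n$
and $c_1$ is a nonzero constant depending only on $m,n$.

The first term of \eqref{eq:orientation} is the subcomplex with basis
$dx,d\eta$, and this basis defines the generator $\pm\ell$ of $L$. The third
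term is the quotient, in which $d\xi,d\lambda$ is the dual basis up to
signs. So $o(\ell^{\otimes2})=\pm\gamma$, with a sign depending only on the
ranks $m,n$. Thus $\iota\circ o=\pm c_1\beta_f^{\otimes2}$, and we take for
$c$ a square root of $\pm c_1$.
\end{proof}

\subsection{Gluing}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Put $\mu=\mu_{\Z/X}(\const_X[m+n])$, and fix $c$ as in
Lemma~\ref{lem:root}. For a presentation $f$ as above, the root $c\beta_f$
and Theorem~\ref{thm:local} give isomorphisms on $N^\vee|_U$,
\[
 \varphi_{\M}|_U\xrightarrow{\ \omega_f\ }\varphi_{\wt f}(\const_W[m+n])
 \xrightarrow{\ \theta_f\ }\mu|_U .
\]
Here we use that the middle sheaf is supported on $\crit(\wt f)=M|_U$. In
particular $\mu$ is perverse and supported on $M$. By (A5), it remains to
show that $\theta_f\omega_f=\theta_{f'}\omega_{f'}$ locally on the overlap
of two presentations.

Choose $A$ as in Lemma~\ref{lem:matrix}, and let $\Phi,\Psi$ be as in
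Lemma~\ref{lem:natural}. Since $f'=Af$, we have $\wt{f'}\circ\Phi=\wt f$.
Since $A|_Z$ is the transition matrix of $N$, we have $\Phi i_f=i_{f'}$.
Finally, the substitution $\lambda\mapsto\lambda\circ A^{-1}$ multiplies
both $\lambda_1\wedge\dots\wedge\lambda_n$ and
$\sigma\wedge d\lambda_1\wedge\dots\wedge d\lambda_n$ by $\det A^{-1}$; the
derivatives of $A$ drop out because $\sigma$ has top degree on $U$. Hence
$\Phi^*(c\beta_{f'})=c\beta_f$, and Theorem~\ref{thm:DT}(ii) gives
$\omega_f=\Phi^\sharp\omega_{f'}$.

On the other side, $v'=Av$ says that $\Psi$ is the identity map of $D|_U$,
written in two systems of coordinates. It therefore induces the identity of
$\mu|_U$, and Lemma~\ref{lem:natural} gives
$\theta_f\Phi^\sharp=\theta_{f'}$. Thus
\[ \theta_f\omega_f=\theta_f\Phi^\sharp\omega_{f'}
   =\theta_{f'}\omega_{f'}. \qedhere \]
\end{proof}

\begin{cor}
Up to isomorphism, the perverse sheaf $\mu_{\Z/X}(\const_X[m])[n]$ on
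$T^*[-1]\Z$ depends only on $\Z$, and not on the embedding in $X$.
\end{cor}

\section{Microlocal homology}\label{sec:homology}

Let $X$ be smooth of dimension $m$, let $f\colon X\to V$ be proper, and let
$\Z=\Z(f)$. For a closed conic subset $\Lambda\subset V^\vee$, Nadler's
microlocal homology is
\[ H^\Lambda_\bullet(f)=
   \Gamma_\Lambda\bigl(V^\vee;\mu_{0/V}(f_*\const_X[m])\bigr); \]
see \cite[\S6]{S22}. Put $\wt\Lambda=M\cap(Z\times\Lambda)$. We recover
Schefers's description of this invariant.

\begin{cor}
There is an isomorphism
$\Gamma_{\wt\Lambda}(M;\varphi_{\M})\simeq H^\Lambda_\bullet(f)[n]$.
\end{cor}

\begin{proof}
The function $\wt f$ is the composite of the proper map
$h=f\times\id_{V^\vee}$ with the pairing $b\colon V\times V^\vee\to\C$. By
Theorem~\ref{thm:local} for $\id_V$, followed by (A2), (A5) and the
isomorphisms of Theorems~\ref{thm:local} and~\ref{thm:global} for $f$,
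\[
 \mu_{0/V}(f_*\const_X[m])
 \simeq\varphi_b(h_*\const_{X\times V^\vee}[m])
 \simeq h_*\varphi_{\wt f}(\const_{X\times V^\vee}[m])
 \simeq h_*\varphi_{\M}[-n].
\]
On $M$, the map $h$ is the projection to $V^\vee=\{0\}\times V^\vee$. Now
take sections supported in $\Lambda$ and apply (A2).
\end{proof}

\appendix

\section{Sheaf theory}\label{sec:sheaves}

In (A1)--(A3), spaces are locally compact and sheaves are bounded below,
with no constructibility assumption.

\begin{itemize}
\item[(A1)] \emph{Convex fibers} \cite[Proposition 3.3.9]{KS90}.
Let $q\colon Y\times\R^d\to Y$ be the projection, and let
$\Omega\subset Y\times\R^d$ be open with convex fibers. Then pullback gives
$\Gamma(q(\Omega);\GG)\simeq\Gamma(\Omega;q^*\GG)$. In particular
$\GG\simeq q_*q^*\GG$.

\item[(A2)] \emph{Supports and base change.}
For $g\colon Y'\to Y$ continuous, $S\subset Y$ closed, and $q$ the
projection from a product with $\R^d$, the natural maps give
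\[
 \Gamma_Sg_*\simeq g_*\Gamma_{g^{-1}(S)},\qquad
 q^*g_*\simeq(g\times\id)_*q^*,\qquad
 q^*\Gamma_S\simeq\Gamma_{q^{-1}(S)}q^*.
\]
The first follows from the definitions. The second follows on stalks from
(A1), applied to products of open sets with balls. The third follows from
the second for the inclusion of $Y\setminus S$.

\item[(A3)] \emph{Conic sheaves} \cite[\S3.7]{KS90}.
A sheaf on a space with an $\R^+$-action is conic if its cohomology sheaves
are locally constant on orbits. Direct images along equivariant maps
preserve this property. The Fourier--Sato transform of a conic sheaf $\GG$
on a complex vector bundle $E\to Y$ is
$\Four(\GG)=p_{2*}\Gamma_Pp_1^*\GG$, where $p_1,p_2$ are the projections of
$E\times_YE^\vee$ and $P=\{\Real\langle\lambda,v\rangle\geq0\}$. It commutes
with pullback along any continuous map $Y'\to Y$
\cite[Proposition 3.7.13]{KS90}.

\item[(A4)] \emph{Nearby and vanishing cycles at a fixed angle}
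\cite[\S1.1]{Sch03}, \cite[\S3]{M16}.
Let $g$ be a holomorphic function on a complex space $Y$, and let
$j\colon g^{-1}(\R^+)\hook Y$. For constructible $\GG$,
\[
 \psi_g\GG\simeq(j_*j^*\GG)|_{g^{-1}(0)},\qquad
 \varphi_g\GG\simeq(\Gamma_{\{\Real g\geq0\}}\GG)|_{g^{-1}(0)}.
\]
These isomorphisms are natural in $\GG$, and are compatible with
isomorphisms and open restrictions of the pair $(Y,g)$.

\item[(A5)] \emph{Gluing and proper maps}
\cite[\S2]{BBDJS15}.
Morphisms of perverse sheaves that are given on an open cover and agree on
overlaps glue uniquely. Vanishing cycles commute with proper direct images.
On a smooth scheme, $\varphi_g(\const)$ is supported on the critical locus
of $g$.
\end{itemize}

\end{document}
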